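\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{A short proof of polynomial loss of memory for intermittent maps of the interval}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Aimino, Hu, Nicol, T\"or\"ok and Vaienti on loss of memory for arbitrary compositions of intermittent maps. It rests on three facts about a single application of the transfer operator, and uses neither inducing nor distortion estimates along orbits. It yields the rates $n^{1-1/\alpha}$ for densities in the usual cone and $n^{-1/\alpha}$ for $C^1$ observables, with no logarithmic factor.
\end{abstract}

\section{Introduction}

A time-dependent dynamical system loses memory, in the sense of Ott, Stenlund and Young \cite{OSY}, when any two regular initial densities approach each other in $L^1$ as they evolve. For the expanding maps of \cite{OSY} this happens exponentially fast. Aimino, Hu, Nicol, T\"or\"ok and Vaienti \cite{AHNTV} obtained a polynomial rate for compositions of the Pomeau-Manneville type maps
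\begin{equation}\label{PM}
T_{\beta}(x)=\begin{cases}
x+\dfrac{3^{\beta}}{2^{1+\beta}}\,x^{1+\beta}, & 0\le x\le 2/3,\\[4pt]
3x-2, & 2/3<x\le 1,
\end{cases}
\qquad 0<\beta\le\alpha,
\end{equation}
where $0<\alpha<1$ is fixed. Let $P_\beta$ be the transfer operator of $T_\beta$ with respect to Lebesgue measure $m$. Their main result \cite[Theorem 2.6]{AHNTV} concerns functions $\phi,\psi$ with the same integral which either lie in a certain cone $\mathcal C_2$ or are of class $C^1$. It says that
\begin{equation}\label{LM}
\int|P_{\beta_n}\circ\cdots\circ P_{\beta_1}(\phi-\psi)|\,dm
\end{equation}
is $\mathcal O\big(n^{1-1/\alpha}(\log n)^{1/\alpha}\big)$, uniformly in the sequence $(\beta_k)$.

The proof in \cite{AHNTV} follows Liverani, Saussol and Vaienti \cite{LSV}. Long blocks of transfer operators are compared with smoothed ones, whose kernels have to be bounded from below. This is done by following a small interval until it covers the circle, with a case analysis and the Koebe principle to control distortion. A second proof is due to Korepanov and Lepp\"anen \cite{KL}, see also \cite{KL2}. For the maps of \cite{LSV} they removed the logarithm, and obtained the faster rate $n^{-1/\alpha}$ for H\"older densities; both rates are optimal already for a single map \cite{Sarig,G}. They construct a coupling over the first return map, which requires distortion bounds for that map, estimates of the return times, a mixing condition and a tail estimate for the coupling time.

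In the proof given here no orbit is followed for more than one step. After each application of a transfer operator we subtract the same constant from both densities. Their difference is unchanged, so (\ref{LM}) is at most twice the mass $M_n$ left in each. The main observation is that a constant proportional to the minimum of the density can be subtracted \emph{at every step without leaving the cone $\mathcal C_1$} of \cite{LSV}. In that cone the minimum of a function is controlled by its mass and its height. If $H_n$ denotes our bound on the height, the problem reduces to the recursion
$$
M_{n+1}=M_n-c\,(M_n/H_n)^{\alpha}M_n,\qquad H_{n+1}=H_n+M_n,
$$
which gives $M_n=\mathcal O(n^{-1/\alpha})$ in a few lines. Unbounded densities are then handled by truncation, so that even the invariance of $\mathcal C_2$ is not needed. The outcome, Theorem~\ref{main}, contains the theorem of \cite{AHNTV} and has the exponents of \cite{KL}. We do not treat the H\"older densities or the abstract setting of \cite{KL}.

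Several ingredients are borrowed, although everything we use is proved below. The cones, the computation for the left branch in Section~\ref{sub}, and the device of adding an affine function to a $C^1$ observable come from \cite{LSV,AHNTV}. In Lemma~\ref{bounds}, the lower bound is a variant of \cite[Lemma 2.4]{LSV}, and the upper bound goes back to Lasota and Yorke \cite{LY}. Removing common mass is the classical coupling method \cite{Y,OSY}; Korepanov, Kosloff and Melbourne \cite{KKM} do it at every step for uniformly expanding maps. The argument closest to ours is that of Cui and Lepp\"anen \cite{CL}, which builds on earlier work of Cui and of Stenlund and Sulku. They subtract constants from decreasing densities and record the mass and the height of the remainders, as we do. Their maps are random convex maps which expand on average at the origin, they couple after blocks of iterates when the ratio of height to mass is below a threshold, and their rate is exponential. At a neutral fixed point that ratio tends to infinity. What we add to deal with this is Property ({\bf S}) below and the recursion to which it leads.

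\medskip
\textbf{NOTATIONS.} We fix a sequence $0<\beta_k\le\alpha$ and put $P_1^n=P_{\beta_n}\circ\cdots\circ P_{\beta_1}$. We write $m(f)=\int_0^1f\,dm$ and $\|f\|_1=m(|f|)$, and we identify a number with the corresponding constant function. The words \emph{increasing} and \emph{decreasing} are meant in the weak sense. If $y$ and $z=(x+2)/3$ are the left and right preimages of $x\in\,]0,1]$ under $T_\beta$, then
$$
P_\beta f=L_\beta f+Rf,\qquad L_\beta f(x)=\frac{f(y)}{T_\beta'(y)},\qquad Rf(x)=\frac{f(z)}{3}.
$$
A change of variables gives $m(P_\beta f)=m(f)$ and $\|P_\beta f\|_1\le\|f\|_1$.

\section{The cone, the coupling, the decay}

The cones of \cite{LSV,AHNTV} are
$$
\mathcal C_1=\{f\in C^0(]0,1]);\ f\ge0;\ f\text{ decreasing};\ x^{1+\alpha}f(x)\text{ increasing}\}
$$
and, for $a>0$,
$$
\mathcal C_2=\mathcal C_2(a)=\{f\in\mathcal C_1\cap L^1_m;\ f(x)\le a\,x^{-\alpha}\,m(f)\}.
$$
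The cone $\mathcal C_1$ contains the nonnegative constants, as well as the sum and the minimum of any two of its elements.

\begin{Lemma}\label{bounds}
Let $f\in\mathcal C_1$ be bounded by $H$, with $m(f)=M>0$, and let $0<\beta\le\alpha$. Then
$$
P_\beta f\le H+M\qquad\text{and}\qquad f(1)\ge\frac{\alpha}{4}\Big(\frac MH\Big)^{\alpha}M.
$$
\end{Lemma}

\begin{proof}
We have $L_\beta f\le H$ because $T_\beta'\ge1$, and $Rf\le\frac13f(\frac23)\le M$ because $f$ is decreasing. For the second inequality put $\delta=M/(2H)\le 1/2$. Using $f\le H$ on $]0,\delta]$ and $f(x)\le f(1)x^{-1-\alpha}$ on $[\delta,1]$, we get
$$
M\le\frac M2+\frac{f(1)}{\alpha\,\delta^{\alpha}}.
$$
Thus $f(1)\ge\alpha\,2^{-1-\alpha}(M/H)^\alpha M$, and $2^{1+\alpha}\le4$.
\end{proof}

The only other information we need about the maps is the following strengthening of the invariance of $\mathcal C_1$. It is proved in Section~\ref{sub}.

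\begin{itemize}
\item {\em Property} ({\bf S}). If $f\in\mathcal C_1$, $0<\beta\le\alpha$ and $0\le t\le\frac29f(1)$, then
$$
P_\beta f-t\in\mathcal C_1.
$$
\end{itemize}

\begin{Theorem}\label{main}
For each $0<\alpha<1$ there is a constant $C_\alpha$, depending only on $\alpha$, such that the following holds for every sequence of maps (\ref{PM}) with $0<\beta_k\le\alpha$ and every $n\ge1$. If $\phi,\psi\in\mathcal C_2(a)$ for some $a$, and $m(\phi)=m(\psi)$, then
$$
\|P_1^n\phi-P_1^n\psi\|_1\le C_\alpha\,a\,(\|\phi\|_1+\|\psi\|_1)\,n^{1-\frac1\alpha}.
$$
If $\phi,\psi\in C^1([0,1])$ and $m(\phi)=m(\psi)$, then
$$
\|P_1^n\phi-P_1^n\psi\|_1\le C_\alpha\,\|\phi'-\psi'\|_\infty\,n^{-\frac1\alpha}.
$$
\end{Theorem}

\begin{Remark}
Both assertions of \cite[Theorem 2.6]{AHNTV} follow, since $\log n\ge\log2$ for $n>1$ and a $C^1$ function on the circle is $C^1$ on $[0,1]$. In that paper the parameter $a$ of the cone is chosen large in terms of $\alpha$ and is not displayed in the bound. If $a$ is allowed to vary, the bound has to depend on it. Indeed, the probability density proportional to $\max\{x,\eta\}^{-1-\alpha}$ lies in some $\mathcal C_2(a)$ and concentrates at the fixed point $0$ as $\eta\to0$. So for fixed $n$ the distance between its image under $P_1^n$ and $P_1^n1$ tends to $2$.
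\end{Remark}

\begin{proof}[Proof of Theorem~\ref{main}]
{\bf Bounded functions.} We first find $K=K(\alpha)$ such that
\begin{equation}\label{bdd}
\|P_1^n(f-g)\|_1\le KH\,n^{-\frac1\alpha}
\end{equation}
whenever $f,g\in\mathcal C_1$ are bounded by $H$ and $m(f)=m(g)$. We may assume $m(f)>0$. Put $c=\alpha/18$, $M_0=m(f)$, $H_0=H$, and define recursively the numbers
$$
u_n=\frac{M_n}{H_n},\qquad t_n=c\,u_n^\alpha M_n,\qquad M_{n+1}=M_n-t_n,\qquad H_{n+1}=H_n+M_n.
$$
Since $0<u_0\le1$, induction shows that they are all positive and that
\begin{equation}\label{ratio}
u_{n+1}\le u_n(1-c\,u_n^\alpha)\le1.
\end{equation}
Let $f_0=f$ and $f_{n+1}=P_{\beta_{n+1}}f_n-t_n$. We claim that
$$
f_n\in\mathcal C_1,\qquad m(f_n)=M_n,\qquad f_n\le H_n.
$$
This is true for $n=0$. If it is true for $n$, then $m(f_{n+1})=M_{n+1}$, and Lemma~\ref{bounds} gives both $f_{n+1}\le H_{n+1}$ and $t_n\le\frac29f_n(1)$. By Property ({\bf S}), $f_{n+1}\in\mathcal C_1$, which proves the claim.

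Starting from $g$ and subtracting the same numbers $t_n$, we obtain functions $g_n$ with the same properties. The constants cancel in the difference, so
\begin{equation}\label{coupling}
\|P_1^n(f-g)\|_1=\|f_n-g_n\|_1\le2M_n=2u_nH_n.
\end{equation}
From (\ref{ratio}) and the inequality $(1-s)^{-\alpha}\ge1+\alpha s$, $0\le s<1$, we get $u_{n+1}^{-\alpha}\ge u_n^{-\alpha}+\alpha c$. Hence
\begin{equation}\label{un}
u_n\le(1+\alpha cn)^{-\frac1\alpha}.
\end{equation}
As $\alpha<1$, the sum $\sigma=\sum_{k\ge0}(1+\alpha ck)^{-1/\alpha}$ is finite, and
$$
H_n=H\prod_{k<n}(1+u_k)\le e^{\sigma}H.
$$
Together with (\ref{coupling}) and (\ref{un}), this gives (\ref{bdd}) with $K=2e^\sigma(\alpha c)^{-1/\alpha}$.

\medskip
{\bf Functions in $\mathcal C_2$.} By homogeneity we may assume $m(\phi)=m(\psi)=1$. The function $f=\min\{\phi,an\}$ and the constant $g=m(f)$ belong to $\mathcal C_1$ and are bounded by $an$. Since $\phi(x)\le ax^{-\alpha}$, we have $f=\phi$ on $[n^{-1/\alpha},1]$, and
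$$
\|g-1\|_1=\|\phi-f\|_1\le\int_0^{n^{-1/\alpha}}ax^{-\alpha}\,dx=\frac{a}{1-\alpha}\,n^{1-\frac1\alpha}.
$$
Write $\phi-1=(\phi-f)+(f-g)+(g-1)$. Applying (\ref{bdd}) to the middle term and the $L^1$ contraction to the other two, we find
$$
\|P_1^n(\phi-1)\|_1\le\Big(K+\frac{2}{1-\alpha}\Big)\,a\,n^{1-\frac1\alpha}.
$$
The same bound holds for $\psi$, and the first assertion follows by adding the two.

\medskip
{\bf Functions of class $C^1$.} Let $h=\phi-\psi$ and $\ell=\|h'\|_\infty$. Since $m(h)=0$, the function $h$ vanishes somewhere, so $|h|\le\ell$. Put $g(x)=\ell(4-x)$ and $f=g+h$. Both functions take values in $[2\ell,5\ell]$, and their derivatives take values in $[-2\ell,0]$. Therefore
$$
(x^{1+\alpha}f)'=x^\alpha\big((1+\alpha)f+xf'\big)\ge0,
$$
and likewise for $g$. Thus $f,g\in\mathcal C_1$, and (\ref{bdd}) gives $\|P_1^nh\|_1\le5K\ell\,n^{-1/\alpha}$. The theorem holds with $C_\alpha=5K+2/(1-\alpha)$.
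\end{proof}

\begin{Remark}
It is asked in \cite[Remark 2.7]{AHNTV} whether (\ref{LM}) tends to zero for $C^1$ observables when $\beta_n<1$ and $\beta_n\to1$. It does, and in fact this holds for every sequence in $]0,1]$. The proofs of Lemma~\ref{bounds}, Property {\rm({\bf S})}, (\ref{coupling}) and (\ref{un}) are valid for $\alpha=1$, with $c=1/18$. In that case $M_nH_n^c$ decreases, because $(1-cu)(1+u)^c\le1$ for $0\le u\le1$. Hence $M_n^{1+c}=M_nH_n^c\,u_n^c\le H^{1+c}(1+cn)^{-c}$, and the last step of the proof gives
$$
\|P_1^n(\phi-\psi)\|_1\le10\,\|\phi'-\psi'\|_\infty\,(1+n/18)^{-1/19}.
$$
We have not tried to optimize the exponent. For the iterates of the single map of \cite{LSV} with parameter $1$, and $C^2$ densities, Korepanov and Wei \cite{KW} obtain the sharp rate $(n\log n)^{-1}$ with the help of rigorous numerics.
\end{Remark}

\section{Subtraction: Proof of Property ({\bf S})}\label{sub}

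Let $f\in\mathcal C_1$ and $0\le t\le\frac29f(1)$. We write $P_\beta f-t=L_\beta f+(Rf-t)$ and check that each of these two continuous functions lies in $\mathcal C_1$. The left branch simply preserves the cone. The right inverse branch also contracts relative distances by a factor of at least $3$, and this leaves room for the constant.

\medskip
{\bf Left branch.} Put $\chi=\frac12(3y/2)^\beta$, so that $x=y(1+\chi)$ and $T_\beta'(y)=1+(1+\beta)\chi$. Both $y$ and $\chi$ increase with $x$, so the nonnegative function $L_\beta f$ is decreasing. Moreover
$$
x^{1+\alpha}L_\beta f(x)=y^{1+\alpha}f(y)\cdot\frac{(1+\chi)^{1+\alpha}}{1+(1+\beta)\chi}.
$$
The factor $y^{1+\alpha}f(y)$ is increasing because $f\in\mathcal C_1$. So is the fraction, since $\beta\le\alpha$ and its logarithmic derivative with respect to $\chi$ is
$$
\frac{1+\alpha}{1+\chi}-\frac{1+\beta}{1+(1+\beta)\chi}\ge0.
$$
Hence $L_\beta f\in\mathcal C_1$.

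\medskip
{\bf Right branch.} The function $Rf$ is decreasing and $\frac23Rf\ge\frac29f(1)\ge t$. In particular $Rf-t$ is decreasing and nonnegative. Take $0<x_1<x_2\le1$ and put $z_i=(x_i+2)/3$ and $\lambda=(x_2/x_1)^{1+\alpha}>1$. Since $x_1+2\ge3x_1$,
$$
\frac{z_2}{z_1}=1+\frac{x_2-x_1}{x_1+2}\le\frac23+\frac13\,\frac{x_2}{x_1}.
$$
By the convexity of $s\mapsto s^{1+\alpha}$ it follows that
$$
\Big(\frac{z_2}{z_1}\Big)^{1+\alpha}\le\frac23+\frac\lambda3=\lambda-\frac23(\lambda-1).
$$
As $f\in\mathcal C_1$, we have $f(z_1)\le(z_2/z_1)^{1+\alpha}f(z_2)$, and therefore
$$
Rf(x_1)\le\lambda\,Rf(x_2)-(\lambda-1)\,\tfrac23Rf(x_2)\le\lambda\,Rf(x_2)-(\lambda-1)\,t.
$$
This is the inequality $Rf(x_1)-t\le\lambda\,(Rf(x_2)-t)$, which says that $x^{1+\alpha}(Rf(x)-t)$ is increasing. Hence $Rf-t\in\mathcal C_1$, and Property ({\bf S}) is proved.\qed

\begin{Remark}
Theorem~\ref{main} holds with the same constants for the maps of \cite{LSV}, given by $x(1+2^\beta x^\beta)$ on $[0,\frac12]$ and $2x-1$ on $]\frac12,1]$. For these maps $\chi=(2y)^\beta$, $z=(x+1)/2$ and $Rf(x)=\frac12f(z)$. In Lemma~\ref{bounds} one still has $Rf\le\frac12f(\frac12)\le M$. For the right branch one uses $z_2/z_1\le\frac12+\frac12x_2/x_1$ and $\frac12Rf\ge\frac14f(1)\ge t$. Nothing else changes.
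\end{Remark}

\end{document}
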